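\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\def\Cbb{\mathbb{C}}
\def\Gbb{\mathbb{G}}
\def\Pbb{\mathbb{P}}
\def\Qbb{\mathbb{Q}}
\def\Zbb{\mathbb{Z}}
\def\Ecal{\mathcal{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Special skew products via B\"ottcher series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yugang Zhang's theorem that, for a regular polynomial skew product $f$ of $\Cbb^2$ of degree $d\ge2$, three conditions are equivalent.
\begin{enumerate}
\item $f$ is special.
\item $f$ is semiconjugate, in skew product form, to an affine self-map of a connected commutative algebraic group of dimension $2$.
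\item Some number field contains every multiplier of $f$.
\end{enumerate}
The proof rests on one formal series, the fiberwise B\"ottcher series of $f$, and uses no decomposition theory of polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Special polynomials}
The \emph{Chebyshev polynomial} $T_d$ is determined by $T_d(t+1/t)=t^d+1/t^d$. A polynomial of degree $d\ge 2$ is called \emph{special} when it is affinely conjugate to a member of
\begin{align*}
\Ecal_d:=\{z^d,\ T_d,\ -T_d\}.
\end{align*}

Special polynomials can be recognized from their multipliers. Milnor~\cite{Mil06} conjectured that a rational map with integer multipliers is a power map, a Chebyshev map or a Latt\`es map. Ji--Xie~\cite{JX} proved this, and Buff--Gauthier--Huguin--Raissy~\cite{BGHR} gave a variant of their proof. Huguin then replaced the integers by any number field. For polynomials his theorem reads as follows.

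\begin{thm}[Huguin \cite{Hug}]\label{thm:Huguin}
A complex polynomial of degree at least $2$ whose multipliers all lie in one number field is special.
\end{thm}

\subsection{Special regular polynomial skew products}
By a \emph{skew product} of degree $d\ge2$ we mean a map
\begin{align*}
f(z,w)=\bigl(p(z),q(z,w)\bigr),
\end{align*}
with $p$ and $q$ polynomials of degree $d$, which is \emph{regular}, that is, extends to an endomorphism of $\Pbb^2_\Cbb$. Regularity says that $w^d$ has a nonzero coefficient in $q$. We write
\begin{align*}
f^n(z,w)=\bigl(p^n(z),Q^n_z(w)\bigr),
\end{align*}
and we call $Q_z^n$ a \emph{return map} over $z$ whenever $n\ge1$ and $p^n(z)=z$. Here $n$ need not be minimal. The \emph{multipliers} at a point $(z,w)\in\Cbb^2$ of exact period $n$ are the eigenvalues of $Df^n(z,w)$, namely $(p^n)'(z)$ and $(Q_z^n)'(w)$.

A \emph{triangular conjugation} is a conjugation by an affine automorphism of $\Cbb^2$ whose first coordinate depends only on $z$. The \emph{Dickson polynomial} $D_d\in\Zbb[X,A]$ is determined by
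\begin{align}\label{eq:dickson}
D_d\Bigl(t+\frac at,\,a\Bigr)=t^d+\frac{a^d}{t^d}.
\end{align}

\begin{defi}[\cite{Zha}]
A skew product is \emph{special} when a triangular conjugation brings it to one of the forms
\begin{align}
&\bigl(P(z),Q(w)\bigr), && P,Q\in\Ecal_d,\tag{$\dagger1$}\label{eq:d1}\\
&\bigl(z^d,D_d(w,\zeta z^m)\bigr), && \zeta^{d-1}=1,\quad m\in\{1,2\}.\tag{$\dagger2$}\label{eq:d2}
\end{align}
\end{defi}

\subsection{Semiconjugacy}
The term \emph{algebraic group} will mean a connected commutative algebraic group over $\Cbb$. An \emph{affine self-map} of such a group is a surjective endomorphism followed by a translation.

\begin{defi}[\cite{Zha}]\label{def:semi}
Let $G$ be an algebraic group of dimension $2$. A skew product $f$ is \emph{semiconjugate to an affine self-map $g$ of $G$ in skew product form} when there are
\begin{enumerate}
\item[(i)] a surjective homomorphism $\rho:G\to H$ onto an algebraic group of dimension $1$, and an affine self-map $\bar g$ of $H$, with $\rho\circ g=\bar g\circ\rho$;
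\item[(ii)] a dominant, generically finite rational map $\Pi=(\alpha\circ\rho,\beta):G\dashrightarrow\Cbb^2$ with $f\circ\Pi=\Pi\circ g$, where $\alpha$ is a nonconstant rational function on $H$ and $\beta$ is a rational function on $G$.
\end{enumerate}
\end{defi}

\subsection{Main results}
Our aim is a simpler proof of the following theorem.

\begin{thm}[Y.~Zhang {\cite[Theorem 1.5]{Zha}}]\label{thm:main}
For a regular polynomial skew product $f$ of $\Cbb^2$ of degree $d\ge2$, the following are equivalent.
\begin{enumerate}
\item $f$ is special.
\item $f$ is semiconjugate to an affine self-map, in skew product form, of an algebraic group of dimension $2$.
\item Some number field $K$ contains every multiplier of $f$.
\end{enumerate}
\end{thm}

As in~\cite{Zha}, the central statement is that $f$ is special once $p$ and the return maps over infinitely many points are special (Theorem~\ref{thm:key}). Zhang proves it by recovering the individual factors of each return map. This takes a form of Ritt's decomposition theory, a series of identities for Dickson polynomials, and separate arguments for power maps and Chebyshev maps. That is the only proof we know of; the recent extension by G.-R.~Zhang~\cite[Theorem B]{GRZ} quotes the statement.

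We never factor a return map. Instead we use one series
\begin{align*}
\Psi(z,t)=t+b_0(z)+b_1(z)t^{-1}+b_2(z)t^{-2}+\cdots,\qquad b_k\in\Cbb[z],
\end{align*}
which restricts to the B\"ottcher series of every return map, whatever the period. A return map over $z$ is special exactly when $b_k(z)=0$ for all $k\ge2$. If this holds for infinitely many $z$, then $\Psi$ stops at $t^{-1}$, and the equation defining $\Psi$ becomes the equation~\eqref{eq:dickson} defining $D_d$. No other property of $D_d$ is needed. The same series also gives the one-variable classification of semiconjugacies, which is quoted in~\cite{Zha}.

B\"ottcher series are classical. See~\cite{Jon,Uen} for analytic B\"ottcher coordinates of skew products, \cite{FG} for polynomial dependence on parameters, and \cite[\S4]{Xie} for uniqueness statements like Lemma~\ref{lem:unique}. Lemma~\ref{lem:trunc} combines a known classification (see~\cite{Mil06}) with an easy case of the theorem of Becker--Bergweiler~\cite{BB} that only special polynomials have algebraic B\"ottcher functions. We prove what we use of these facts. The reduction of Theorem~\ref{thm:main} to periodic fibers follows~\cite{Zha}.

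Sections~\ref{sect:series} and~\ref{sect:proof} contain the proof. The only result from dynamics that they quote is Theorem~\ref{thm:Huguin}, which serves for (3)$\Rightarrow$(1) just as it does in~\cite{Zha}. Huguin's proof relies on McMullen's rigidity theorem, arithmetic equidistribution and a theorem of Zdunik. Appendix~\ref{sect:app} shows that for polynomials none of these is needed. A reader content to quote Theorem~\ref{thm:Huguin} can skip it.

\section{B\"ottcher series and truncation lemma}\label{sect:series}
The goal of this section is Lemma~\ref{lem:trunc}. All series are formal Laurent series in $1/t$, and the \emph{degree} of a nonzero series is its largest exponent of $t$.

\subsection{B\"ottcher series}

\begin{lem}\label{lem:exist}
Let $p\in\Cbb[z]$, and let $q\in\Cbb[z,w]$ be monic of degree $d\ge2$ in $w$. There is a series $\Psi(z,t)=t+\sum_{k\ge0}b_k(z)t^{-k}$, with $b_k\in\Cbb[z]$, such that
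\begin{align}\label{eq:bottcher}
q\bigl(z,\Psi(z,t)\bigr)=\Psi\bigl(p(z),t^d\bigr).
\end{align}
\end{lem}

\begin{proof}
Both sides begin with $t^d$. For $k\ge0$, the coefficient of $t^{d-1-k}$ on the left is $d\,b_k$ plus a polynomial in $z,b_0,\dots,b_{k-1}$. On the right it is $b_j\circ p$ if $k+1=d(j+1)$ for some $j\ge0$, and $0$ otherwise. Such a $j$ is smaller than $k$, so we can solve for $b_0,b_1,\dots$ in turn.
\end{proof}

Let $P$ be a monic polynomial of degree $N\ge2$. Taking $p(z)=z$, $q=P(w)$ and setting $z=0$, we obtain a series $\Psi_P(t)=t+\cdots$ with complex coefficients such that $P(\Psi_P(t))=\Psi_P(t^N)$. We call it the \emph{B\"ottcher series} of $P$.

\begin{lem}\label{lem:unique}
Let $B$ be a series with leading term $ct^k$, where $c\ne0$ and $k\ge1$. If $P(B(t))=B(t^N)$, then $B(t)=\Psi_P(ct^k)$.
\end{lem}

\begin{proof}
The leading terms give $c^N=c$. Hence $\widetilde B(t):=\Psi_P(ct^k)$ solves the same equation and has the same leading term. Suppose that $B-\widetilde B$ is nonzero, of degree $e<k$. In the identity
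\begin{align*}
P(B(t))-P(\widetilde B(t))=(B-\widetilde B)(t^N),
\end{align*}
the left side is $B-\widetilde B$ times a series with leading term $N(ct^k)^{N-1}$. Comparing degrees gives $e+k(N-1)=Ne$. So $e=k$, a contradiction.
\end{proof}

Thus $\Psi_P$ is the only solution with leading term $t$, and $\Psi_{P^n}=\Psi_P$ for all $n\ge1$. Likewise, iterating~\eqref{eq:bottcher} gives $Q_z^n(\Psi(z,t))=\Psi(p^n(z),t^{d^n})$, so
\begin{align}\label{eq:restrict}
\Psi_{Q^n_z}(t)=\Psi(z,t)\qquad\text{whenever } p^n(z)=z.
\end{align}

\subsection{Truncation lemma}

\begin{lem}\label{lem:trunc}
For a monic polynomial $P$ of degree $N\ge2$, the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ is special.
\item[(b)] $P\circ\beta=\beta\circ\gamma$ for an affine self-map $\gamma$ of an algebraic group $L$ of dimension $1$ and a nonconstant rational function $\beta$ on $L$.
\item[(c)] $\Psi_P(t)=t+b+a/t$ for some $a,b\in\Cbb$.
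\end{enumerate}
In \textup{(b)}, necessarily $L\simeq\Gbb_m$ and $\gamma(t)=ct^{\pm N}$ with $c\in\Cbb^*$.
\end{lem}

Conditions (a) and (b) are invariant under affine conjugation, so their equivalence and the last assertion also hold when $P$ is not monic.

\begin{proof}
(a)$\Rightarrow$(b). On $\Gbb_m$, take $\beta=t$, $\gamma=t^N$ for the power map, and $\beta=t+1/t$, $\gamma=\pm t^N$ for $\pm T_N$.

\smallskip
(b)$\Rightarrow$(c). Comparing degrees gives $\deg\gamma=N$. Every fiber of $\gamma$ is a coset of the same subgroup, so it has exactly $N$ points. Since $P$ is a polynomial, the finite set $S$ of poles of $\beta$ in $L$ satisfies $\gamma^{-1}(S)=S$. Hence $N\cdot\#S=\#S$, and $S$ is empty. So $L$ is not an elliptic curve. It is not $\Gbb_a$ either, whose affine self-maps have degree $1$. Therefore $L\simeq\Gbb_m$, $\gamma(t)=ct^{\pm N}$, and $\beta$ is a Laurent polynomial.

After rescaling $t$ we have $\gamma^2(t)=t^{N^2}$. After replacing $t$ by $1/t$ if needed, $\beta$ has degree $k\ge1$ as a series. Lemma~\ref{lem:unique}, applied to the iterate $P^2$, gives $\beta(t)=\Psi_P(c_1t^k)$ with $c_1\neq0$. Hence $\Psi_P$ is a Laurent polynomial. Suppose it has a pole of order $r\ge1$ at $0$. Then Lemma~\ref{lem:unique} applies to $\Psi_P(1/t)$ and gives $\Psi_P(1/t)=\Psi_P(c_2t^r)$ with $c_2\neq0$. The two sides have poles of orders $1$ and $r^2$ at $0$, so $r=1$.

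\smallskip
(c)$\Rightarrow$(a). After conjugating by a translation we have $b=0$, that is,
\begin{align}\label{eq:short}
P\Bigl(t+\frac at\Bigr)=t^N+\frac a{t^N}.
\end{align}
If $a=0$, then $P(w)=w^N$. Otherwise the coefficient of $t^{-N}$ gives $a^{N-1}=1$. Write $a=\kappa^2$, so that $\kappa^{N-1}=\pm1$. Replacing $t$ by $\kappa t$ in~\eqref{eq:short} yields $\kappa^{-1}P(\kappa w)=\pm T_N(w)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}
A triangular conjugation preserves each of the conditions (1), (2), (3), and it replaces $p$ and the return maps by affine conjugates. We use such conjugations freely.

\subsection{From infinitely many special fibers to a special map}

\begin{thm}[cf.\ {\cite[Theorem 3.1]{Zha}}]\label{thm:key}
Let $f=(p,q)$ be a skew product of degree $d\geq2$. If $p$ is special and there is a special return map over each of infinitely many points, then $f$ is special.
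\end{thm}

\begin{proof}
Rescale $w$ so that $q=w^d+c_1(z)w^{d-1}+c_2(z)w^{d-2}+\cdots$, where $\deg c_i\le i$. After the triangular conjugation by $(z,w-c_1(z)/d)$, we may assume $c_1=0$. Let $\Psi$ be given by Lemma~\ref{lem:exist}. The coefficients of $t^{d-1}$ and $t^{d-2}$ in~\eqref{eq:bottcher} give $b_0=0$ and $b_1=-c_2/d$. So $\varphi:=b_1$ has degree at most $2$.

For $k\ge2$, the polynomial $b_k$ has infinitely many zeros, by~\eqref{eq:restrict} and Lemma~\ref{lem:trunc}. Hence $b_k=0$, and~\eqref{eq:bottcher} reads
\begin{align*}
q\Bigl(z,\,t+\frac{\varphi(z)}t\Bigr)=t^d+\frac{\varphi(p(z))}{t^d}.
\end{align*}
Taking the coefficient of $t^{-d}$, and then comparing with~\eqref{eq:dickson}, we get
\begin{align}\label{eq:phi}
\varphi(p(z))=\varphi(z)^d\qquad\text{and}\qquad q(z,w)=D_d\bigl(w,\varphi(z)\bigr).
\end{align}

If $\varphi$ is constant, then $q$ depends only on $w$ and is special by Lemma~\ref{lem:trunc}. So $f$ is triangularly conjugate to a map~\eqref{eq:d1}.

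Otherwise the zero set $Z$ of $\varphi$ is finite and nonempty, and $p^{-1}(Z)=Z$ by~\eqref{eq:phi}. As $p$ has $d-1$ critical points counted with multiplicity,
\begin{align*}
\#Z=\#p^{-1}(Z)\ge d\cdot\#Z-(d-1).
\end{align*}
So $Z$ is a single point. After an affine change of $z$ we have $Z=\{0\}$ and $p(z)=z^d$. Then $\varphi(z)=\zeta z^m$ with $m\in\{1,2\}$, and~\eqref{eq:phi} gives $\zeta^{d-1}=1$. This is~\eqref{eq:d2}.
\end{proof}

\subsection{Proof of \texorpdfstring{(1)$\iff$(2)}{(1) iff (2)}}
Assume (1). Take $G=\Gbb_m^2$ and let $\rho$ be the first projection. For~\eqref{eq:d1}, use the product of the two semiconjugacies given by Lemma~\ref{lem:trunc}(b). For~\eqref{eq:d2}, identity~\eqref{eq:dickson} gives $f\circ\Pi=\Pi\circ g$ with
\begin{align}\label{eq:Pi}
\Pi(z,t)=\Bigl(z,\ t+\frac{\zeta z^m}{t}\Bigr),\qquad g(z,t)=(z^d,t^d).
\end{align}

Now assume (2), with the notation of Definition~\ref{def:semi}. The first coordinate of $f\circ\Pi=\Pi\circ g$ gives $p\circ\alpha=\alpha\circ\bar g$. By Lemma~\ref{lem:trunc}, $p$ is special, $H\simeq\Gbb_m$ and $\bar g(u)=cu^{\pm d}$. In particular $\bar g$ has infinitely many periodic points.

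Choose a dense Zariski open set $U\subset G$ on which $\Pi$ is defined and has finite fibers. Its complement contains only finitely many irreducible curves. So, for all but finitely many periodic points $u$ of $\bar g$, the value $z:=\alpha(u)$ is finite and every component of $\rho^{-1}(u)$ meets $U$. Fix such a $u$.

The finitely many components of $\rho^{-1}(u)$ are cosets of the identity component $L$ of $\ker\rho$. An iterate of $g$ maps $\rho^{-1}(u)$ into itself, so some iterate $g^n$ maps some component $C$ into itself. Then $\bar g^n(u)=u$ and $p^n(z)=z$. The surjective affine map $g^n$ has finite fibers, so $g^n|_C$ becomes an affine self-map of $L$ when we identify $C$ with $L$ by a translation. The function $\beta|_C$ is nonconstant, because $\Pi=(z,\beta)$ has finite fibers on $C\cap U$. Finally, $f^n\circ\Pi=\Pi\circ g^n$ restricts to
\begin{align*}
Q_z^n\circ\beta|_C=\beta|_C\circ g^n|_C .
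\end{align*}
So $Q_z^n$ is special by Lemma~\ref{lem:trunc}. Since $\alpha$ has finite fibers, infinitely many points $z$ arise in this way, and Theorem~\ref{thm:key} gives (1).

\subsection{Proof of \texorpdfstring{(1)$\iff$(3)}{(1) iff (3)}}
Assume (3). Then $(p^n)'(z)$ and $(Q_z^n)'(w)$ lie in $K$ whenever $f^n(z,w)=(z,w)$. Every return map has a fixed point, and its iterates are again return maps. So $K$ contains the multipliers of $p$ and of every return map. These polynomials are special by Theorem~\ref{thm:Huguin}, and Theorem~\ref{thm:key} gives (1).

Now let $f$ be a map~\eqref{eq:d1} or~\eqref{eq:d2}. The iterates of $p$ and the return maps all satisfy Lemma~\ref{lem:trunc}(b); for the return maps of~\eqref{eq:d2}, iterate the semiconjugacy~\eqref{eq:Pi}. Each of them is therefore conjugate to a polynomial $P$ satisfying~\eqref{eq:short}. Applying $t\,\frac{d}{dt}$ to~\eqref{eq:short} and squaring gives
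\begin{align*}
(w^2-4a)\,P'(w)^2=N^2\bigl(P(w)^2-4a\bigr).
\end{align*}
Let $w$ be a fixed point of $P$. If $w^2\ne4a$, then $P'(w)=\pm N$. If $w^2=4a\ne0$, differentiating the identity gives $P'(w)^2=N^2P'(w)$. If $w=a=0$, then $P'(w)=0$. So all multipliers of $f$ are integers, and Theorem~\ref{thm:main} is proved.\qed

\appendix
\section{An elementary proof of Theorem~\ref{thm:Huguin}}\label{sect:app}
We adapt the known proof for integer multipliers. The periodic points of Step~1 are those of Ji--Xie~\cite{JX}. The idea of passing to a differential equation is from~\cite{BGHR}. Step~4 reproves, for polynomials, a theorem of Ritt~\cite{Ritt} in the form used in~\cite{JX,BGHR}. Those two papers need the multipliers to lie in a discrete ring. In Step~2 we replace discreteness by a standard Diophantine device, an auxiliary polynomial combined with a norm estimate. Step~3 treats the more general equation that results.

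From dynamics we use two textbook facts about a polynomial $P$ of degree at least $2$, see~\cite[\S\S8, 14]{MilBook}. First, $P$ has infinitely many repelling cycles. Second, for a repelling fixed point $w_0$ with multiplier $\lambda$, there is an entire function $\Phi$ with
\begin{align}\label{eq:poincare}
\Phi(\lambda y)=P(\Phi(y)),\qquad\Phi(0)=w_0,\qquad\Phi'(0)=1.
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:Huguin}]
Let $P$ have degree $N$ and multipliers in a number field $K$. We may take $P$ monic. By Lemma~\ref{lem:trunc} and the equality $\Psi_{P^n}=\Psi_P$, we may replace $P$ by an iterate. Only finitely many cycles meet a critical orbit. So we may assume that $N\ge3$ and that $P$ has a repelling fixed point $w_0$ which is not a critical value of any iterate. Let $\lambda\in K$ and $\Phi$ be as in~\eqref{eq:poincare}, and put $Y:=\Phi^{-1}(w_0)$.

The set $P^{-1}(w_0)\setminus\{w_0\}$ has at least two points. By Picard's theorem one of them, say $w_1$, is a value of $\Phi$. Hence $Y\ne\{0\}$. Also $\Phi'$ does not vanish on $Y$, as one sees from $\Phi(y)=P^n(\Phi(y/\lambda^n))$ with $n$ large.

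Fix $y_0\in Y\setminus\{0\}$. Let $h$ be the holomorphic germ at $y_0$ with $h(y_0)=0$ and $\Phi\circ h=\Phi$. Then $h'(y_0)\ne0$, so $s=h(y)/y$ is a local coordinate vanishing at $y_0$. We can therefore write
\begin{align}\label{eq:ode}
h'(y)=F\Bigl(\frac{h(y)}y\Bigr),
\end{align}
where $F(s)=\sum_{j\ge0}F_js^j$ converges near $0$ and $F_0\neq0$.

\smallskip
\textbf{Step 1. A sequence of multipliers.}
For large $n$, let $y_n$ be the point near $y_0$ where $s=\lambda^{-n}$. Near $y_0$ we have $P^n(\Phi(y))=\Phi(\lambda^nh(y))$, and $\lambda^nh(y_n)=y_n$. So $\Phi(y_n)$ is a fixed point of $P^n$, with multiplier
\begin{align*}
\mu_n:=\lambda^nh'(y_n)=\lambda^nF(\lambda^{-n})\in K.
\end{align*}
We claim that there is an integer $M\ge1$ such that $M^n\mu_n$ is an algebraic integer and all conjugates of $\mu_n$ have modulus at most $M^n$.

Let $R\subset\Cbb$ be the $K$-algebra generated by the coefficients of $P$. The Nullstellensatz provides a $K$-algebra homomorphism $\sigma:R\to\overline\Qbb$. It extends to the integral closure of $R$ in $\Cbb$, which contains the periodic points of the monic polynomial $P$. Let $P_\sigma$ be the image of $P$. By the chain rule, $\mu_n=\sigma(\mu_n)$ is a product of $n$ numbers $P_\sigma'(v)$, with each $v$ periodic for $P_\sigma$.

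Take an integer $m\ge1$ such that the coefficients of $mP_\sigma$ are algebraic integers. For any non-archimedean absolute value on $\overline\Qbb$, the inequality $|mv|>1$ implies $|P_\sigma(v)|=|v|^N>|v|$. Hence $mv$ and $m^NP_\sigma'(v)$ are algebraic integers when $v$ is periodic. Moreover, the conjugates of $v$ are periodic points of the finitely many Galois conjugates of $P_\sigma$, so they are uniformly bounded. The claim follows, with $M$ a large multiple of $m^N$.

\smallskip
\textbf{Step 2. $F$ is a polynomial.}
Fix $k$ with $|\lambda|^k>M^{2[K:\Qbb]}$. Let $E(X)=\sum_{i=0}^{k+1}e_iX^i$ be a nonzero integer multiple of $\prod_{j=0}^k(X-\lambda^{1-j})$ whose coefficients are algebraic integers. For large $n$,
\begin{align*}
\nu_n:=\sum_{i=0}^{k+1}e_i\,\mu_{n+i}
=\lambda^n\sum_{j>k}F_j\,E(\lambda^{1-j})\,\lambda^{-jn}
=O\bigl(|\lambda|^{-kn}\bigr).
\end{align*}
By Step 1, $M^{n+k+1}\nu_n$ is an algebraic integer of $K$, and its norm is
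\begin{align*}
O\bigl(M^{2n[K:\Qbb]}\,|\lambda|^{-kn}\bigr).
\end{align*}
This tends to $0$, so $\nu_n=0$ for large $n$. By the identity principle, the series $\sum_{j>k}F_jE(\lambda^{1-j})s^j$ is zero. Since $E(\lambda^{1-j})\ne0$ for $j>k$, we get $F_j=0$ for $j>k$.

\smallskip
\textbf{Step 3. $F$ is constant.}
Regard $y$ as a function of $s$. From $h=sy$ and~\eqref{eq:ode} we obtain
\begin{align*}
y(s)=y_0\exp\int_0^s\frac{d\xi}{F(\xi)-\xi},\qquad\Phi\bigl(s\,y(s)\bigr)=\Phi\bigl(y(s)\bigr).
\end{align*}
Suppose $\deg F\ge2$. Continue $y(s)$ along a ray from $0$ that avoids the zeros of $F(\xi)-\xi$. The integrand is $O(\xi^{-2})$, so we reach a function holomorphic and nonzero at $s=\infty$. Near $\infty$, the function $s\,y(s)$ takes every large value while $y(s)$ stays bounded. So $\Phi$ is bounded, contrary to Liouville's theorem.

Thus $F(s)=a+bs$ with $a\neq0$. The germ $\eta(u):=h(e^u)$ at a logarithm of $y_0$ solves $\eta'=ae^u+b\eta$. It extends to the entire function
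\begin{align*}
\eta(u)=\frac{a}{1-b}\,e^u+ce^{bu}\quad(b\ne1),\qquad \eta(u)=(au+c)e^u\quad(b=1),
\end{align*}
for some constant $c$. This function has a zero, and $\Phi(\eta(u))=\Phi(e^u)$ on $\Cbb$.

Suppose $b\notin(-\infty,0]$, and choose $\sqrt b$ with positive real part. Along $u=-r/\sqrt b$ with $r\to+\infty$, both $e^u$ and $\eta(u)$ tend to $0$. As $\Phi$ is injective near $0$, we get $\eta(u)=e^u$ for large $r$, hence for all $u$. This is impossible, since $\eta$ has a zero.

Suppose $b<0$. Then $c\ne0$, again since $\eta$ has a zero. For $x\in\Cbb^*$, choose $u_x$ with $ce^{bu_x}=x$. As $x\to\infty$, we have $\operatorname{Re}u_x\to-\infty$ and $\eta(u_x+v)/x\to e^{bv}$ uniformly for $|v|\le1$. By Hurwitz's theorem, every large $x$ equals $\eta(u_x+v)$ for some $|v|<1$. Then $\Phi(x)=\Phi(e^{u_x+v})$, so $\Phi$ is again bounded, a contradiction. Hence $b=0$.

\smallskip
\textbf{Step 4. Conclusion.}
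We now know that $h(y)=a(y-y_0)$. So for each $y_0\in Y$ there is $a\ne0$ with
\begin{align}\label{eq:sym}
\Phi(y_0+y)=\Phi(ay)\qquad(y\in\Cbb),
\end{align}
the case $y_0=0$ being trivial. Applying $P$ and replacing $y$ by $y/\lambda$ gives $\Phi(\lambda y_0+y)=\Phi(ay)$. Hence $(\lambda-1)y_0$ is a period of $\Phi$. Since $Y\ne\{0\}$ and $\Phi$ is entire and nonconstant, its periods form a group $\tau\Zbb$ with $\tau\ne0$. By~\eqref{eq:poincare}, $\lambda\tau$ is a period, so $\lambda\in\Zbb$. Therefore $\Phi(y)=\beta(e^{2\pi iy/\tau})$, where $\beta$ is holomorphic on $\Cbb^*$ and
\begin{align*}
P(\beta(t))=\beta(t^\lambda).
\end{align*}

The two sides of~\eqref{eq:sym} have the same periods, which forces $a=\pm1$. Two points of $Y$ with the same $a$ differ by a period. So $\beta$ takes the value $w_0$ at most twice. It takes the value $w_1$ finitely often, because $\beta(t)=w_1$ implies $\beta(t^\lambda)=w_0$. By the great Picard theorem, $\beta$ has no essential singularity at $0$ or $\infty$. Thus $\beta$ is rational, and $P$ is special by Lemma~\ref{lem:trunc}.
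\end{proof}

\end{document}
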